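# Two-Step Inference With Many First-Step Covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference on a parameter whose moment conditions depend nonlinearly on the regression function of a heteroskedastic linear first step with $k$ covariates and $n$ observations. The available general theory requires $k=O(\sqrt n)$. We replace each power of the generated regressor by an unbiased estimator that leaves observations out in succession, and we estimate the variance by the same device. If the moment function is polynomial in the generated regressor, root-$n$ inference is valid even when $k/n$ tends to an arbitrary constant below one. If it has smoothness $s$, the same procedure allows $k\le n^{1-1/s-\epsilon}$ in balanced designs. This exponent cannot be raised, and proportional $k$ cannot in general be allowed outside the polynomial case. An extension covers marginal treatment effects with many instruments and many fixed effects.

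## 1 Introduction

Much empirical work in economics feeds the output of one regression into a second, nonlinear step. Carneiro, Heckman, and Vytlacil (2011) and Brinch, Mogstad, and Wiswall (2017) trace out marginal treatment effects by relating outcomes to an estimated propensity score. Control function methods do the same with estimated residuals (Newey, Powell, and Vella, 1999). In examiner designs such as Maestas, Mullen, and Strand (2013), the propensity score is specific to each of a large number of decision makers, and its estimation noise does not average out in the second step. This paper determines how large the first step may be and supplies valid inference up to that size.

With $k$ first-step covariates and $n$ observations, the plug-in estimator has a bias of order $k/n$. Cattaneo, Jansson, and Ma (2019) show that the jackknife restores valid inference when $k=O(\sqrt n)$. We construct an estimator and a standard error that go beyond this range. For moment functions that are polynomials of degree $d$ in the generated regressor, $k$ may be proportional to $n$, provided that the design withstands the removal of any $2d+1$ observations. For moment functions with smoothness $s$, the only requirement on the design is that the largest leverage is at most $n^{-1/s-\epsilon}$. Neither result uses sparsity or a model for the error distribution.

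The central idea comes from Anatolyev and Sølvsten (2023). To estimate a product of two error variances, they expand one estimator as a weighted sum of outcomes and recompute the other without the observation in the current summand. We iterate this step to estimate products of any length. The difficulty is that the resulting weights contain inverses of overlapping submatrices of the residual projection. We show that these weights are mixtures of sums indexed by graphs with very few bridges, to which a bound of Mingo and Speicher (2012) applies. One argument then covers every degree.

Results with $k$ proportional to $n$ and unrestricted heteroskedasticity have so far concerned mainly linear and quadratic statistics (Cattaneo, Jansson, and Newey, 2018; Kline, Saggio, and Sølvsten, 2020; Yap, 2024; Kolesár, Min, Wang, and Zhang, 2026). In our setting they correspond to $d=1$. Unbiased estimates of higher powers are familiar for group means (Kline and Walters, 2021), and Kline (2025) obtains them in two-way models from independent subsamples. Splitting of that kind requires $k\le n/d$. A recent preprint (arXiv:2612.26386) studies polynomial averages of the coefficients themselves, which is a different target.

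For nonlinear second steps, orthogonal moments (Chernozhukov et al., 2022; Huang, 2026) remove the first-order effect of estimation error. They leave a quadratic remainder, which is of order $k/n$ here. Higher-order corrections exist for random samples (Robins et al., 2008) and for likelihood models (Bonhomme, Jochmans, and Weidner, 2024). Our Taylor expansion with unbiasedly estimated powers follows that tradition, and the exponent $1-1/s$ is known from Gaussian shift models (Koltchinskii and Zhilova, 2021). To our knowledge, no earlier result attains it, or allows proportional $k$ with $d\ge2$, for two-step estimators with a general heteroskedastic design.

Section 2 defines the procedure. Section 3 establishes its validity and shows that the growth conditions are sharp. Section 4 adds many controls to the second step, and Section 5 concludes. The Appendix contains the proofs.

## 2 Leave-out inference

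Consider independent, not necessarily identically distributed, observations $(w_i,r_i,z_i)$, $i=1,\dots,n$, with first step
$$r_i=\mu_i+\varepsilon_i,\qquad \mu_i=z_i'\beta,\qquad \mathbb E[\varepsilon_i\mid z_i]=0.$$
The covariates $z_i\in\mathbb R^k$ may be random or fixed. The vector $w_i$ may contain $r_i$ and $z_i$, and may depend on $\varepsilon_i$ in any way. The parameter of interest solves
$$\sum_{i=1}^n\mathbb E[m(w_i,\mu_i,\theta_0)]=0,$$
where $m$ and $\theta$ have the same fixed dimension. We write $\mathbb E_z$ and $\mathbb V_z$ for means and variances given all covariates. The procedure depends on a fixed integer $d\ge1$, the order of the correction.

### 2.1 Leave-out algebra

Let $S=\sum_iz_iz_i'$, $P_{ij}=z_i'S^{-1}z_j$ and $M=I-P$. The fitted values are $\hat\mu=Pr$ and the residuals are $\hat\varepsilon=Mr$. For a set $J$ of observations, let $S_{-J}=\sum_{i\notin J}z_iz_i'$. The weight on $r_j$ in the prediction of $\mu_i$ that leaves out $J$ is
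$$P^{-J}_{ij}=z_i'S_{-J}^{-1}z_j\,\mathbf 1\{j\notin J\}=P_{ij}-\sum_{p,q\in J}P_{ip}\,(M_{JJ}^{-1})_{pq}\,M_{qj}.\tag{1}$$
For $j\notin J$ the second equality is the Woodbury identity, and for $j\in J$ both sides vanish. These weights satisfy $\sum_jP^{-J}_{ij}\mu_j=\mu_i$.

**Definition 1** (Successive leave-out). Set $L_J[\,]=1$ and
$$L_J[i_1,\dots,i_a]=\sum_{j\notin J}P^{-J}_{i_1j}\,r_j\;L_{J\cup\{j\}}[i_2,\dots,i_a].$$

By induction on $a$, this statistic does not involve the outcomes in $J$, is affine in each other outcome, and satisfies
$$\mathbb E_z\,L_J[i_1,\dots,i_a]=\mu_{i_1}\cdots\mu_{i_a}.\tag{2}$$
Write $i^{(a)}$ for $a$ copies of $i$. We use the two special cases
$$U_i^a=L_{\{i\}}[i^{(a)}],\qquad U_{il}^{ab}=L_{\{i,l\}}[i^{(a)},l^{(b)}]\quad(i\ne l),$$
which estimate $\mu_i^a$ and $\mu_i^a\mu_l^b$.

### 2.2 Moment estimator

Expand $\mu\mapsto m(w_i,\mu,\theta)$ to order $d$ around $\hat\mu_i$, and write the Taylor polynomial as $\sum_{a=0}^d\hat u_{ai}(\theta)\mu^a$. The leave-out moment is
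$$\hat G(\theta)=\sum_{i=1}^n\sum_{a=0}^d\hat u_{ai}(\theta)\,U_i^a,$$
and $\hat\theta$ minimizes $\|\hat G(\theta)\|$ over the parameter space $\Theta$.

If $m$ is a polynomial in $\mu$ of degree at most $d$, the $\hat u_{ai}$ are simply its coefficients and depend only on observation $i$. Then (2) gives $\mathbb E_z\hat G(\theta_0)=\sum_i\bar m_i$, where $\bar m_i=\mathbb E_z[m(w_i,\mu_i,\theta_0)]$. The moment is therefore exactly unbiased, however large $k$ is.

### 2.3 Variance estimator

We subtract an estimate of $\sum_{i\ne l}\bar m_i\bar m_l'$ from the square of the moment:
$$\hat V(\theta)=\hat G(\theta)\hat G(\theta)'-\sum_{i\ne l}\sum_{a,b=0}^d\hat u_{ai}(\theta)\hat u_{bl}(\theta)'\,U_{il}^{ab}.$$
In the polynomial case, (2) gives
$$\mathbb E_z\hat V(\theta_0)=\mathbb V_z[\hat G(\theta_0)]+\sum_i\bar m_i\bar m_i'.\tag{3}$$
The last term accounts for sampling of the covariates. With $\hat\Gamma=n^{-1}\partial\hat G(\hat\theta)/\partial\theta'$, standard errors are taken from the diagonal of $n^{-2}\hat\Gamma^{-1}\hat V(\hat\theta)\hat\Gamma^{-1\prime}$.

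*Remark 1.* The estimator $\hat V$ leaves out at most $2d+1$ observations. For $d=1$ it is a leave-three-out estimator of the kind introduced by Anatolyev and Sølvsten (2023). Like theirs, it need not be positive in small samples.

### 2.4 Computational remarks

By (1), no regression has to be rerun, and the innermost sum in Definition 1 has a closed form. Given $M$ and $\hat\varepsilon$, direct evaluation costs $O(n^d)$ operations for $\hat G$ and $O(n^{2d+1})$ for $\hat V$. If $P$ is block diagonal, all sums stay within blocks. With group dummies, $U_i^a$ is the average product of $a$ distinct outcomes of other members of $i$'s group.

## 3 Asymptotic validity and its limits

Limits are taken as $n\to\infty$. The distribution of the data, $k$, $\beta$ and $\theta_0$ may all depend on $n$.

### 3.1 Assumptions

The first assumption says that no small set of observations is indispensable and that no single observation dominates.

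**Assumption 1.** There are constants $c,\delta>0$ and events $\mathcal Z_n$, determined by the covariates, with $\mathbb P(\mathcal Z_n)\to1$ and the following properties.

(i) On $\mathcal Z_n$, $S$ is invertible and $S_{-J}\succeq cS$ whenever $|J|\le2d+1$.

(ii) For each $q\ge1$,
$$\mathbb E\Big[\big|\textstyle\sum_iP_{ji}h_i\big|^q\,\mathbf 1_{\mathcal Z_n}\Big]=O\big(n^{q(1/2-\delta)}\big),$$
uniformly over $j$ and over vectors $h\in[-1,1]^n$ that are functions of the observations other than $j$.

Part (i) is equivalent to $M_{JJ}\succeq cI$. Part (ii) holds if $\max_j\sum_i|P_{ji}|=O(n^{1/2-\delta})$ on $\mathcal Z_n$, and for fixed covariates it is equivalent to this bound. The assumption covers three leading cases.

1. *Small leverage.* It holds for any design with $\max_iP_{ii}\le n^{-2\delta}$, because $\|P_{JJ}\|\le\sum_{j\in J}P_{jj}$ and $\sum_i|P_{ji}|\le\sqrt{nP_{jj}}$.

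2. *Group dummies.* It holds if every group has at least $2d+2$ members.

3. *Dense designs.* It holds if the entries of the $z_i$ are i.i.d. sub-Gaussian with mean zero and unit variance, and $\limsup k/n<1$. The eigenvalues of each $S_{-J}/n$ then lie between two positive constants except with exponentially small probability (Rudelson and Vershynin, 2009), so a union bound gives (i). For (ii), write $\sum_{i\ne j}P_{ji}h_i=M_{jj}z_j'v$ with $v=S_{-\{j\}}^{-1}\sum_{i\ne j}z_ih_i$. This vector is independent of $z_j$ and has bounded norm on $\mathcal Z_n$.

The next assumption imposes smoothness $s=d+\alpha$ and bounded moments.

**Assumption 2.** $\Theta$ is compact and convex, and $\theta_0$ is bounded away from its boundary. The mixed derivatives of $m$ of order at most $d$ in $\mu$ and at most two in $\theta$ are continuous. There are $\alpha\in(0,1]$, $\kappa\ge0$ and $F_i=F(w_i)$ such that every entry $g$ of $m$ or of its first two $\theta$-derivatives satisfies
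$$|\partial_\mu^ag(w_i,\mu,\theta)|\le F_i(1+|\mu|)^\kappa\quad(0\le a\le d),$$
$$|\partial_\mu^dg(w_i,\mu,\theta)-\partial_\mu^dg(w_i,\tilde\mu,\theta)|\le F_i(1+|\mu|+|\tilde\mu|)^\kappa|\mu-\tilde\mu|^\alpha .$$
Each moment of $r_i$ and $F_i$ is bounded uniformly in $i$ and $n$.

The following condition links the moment function to the size of the first step.

**Assumption 3.** At least one of the following holds.

(a) $m$ is a polynomial in $\mu$ of degree at most $d$.

(b) $\sum_iP_{ii}^{s/2}\le n^{1/2-\delta}$ on $\mathcal Z_n$.

The single condition $\max_iP_{ii}\le n^{-1/s-\epsilon}$ for some $\epsilon>0$ implies both Assumption 1 and Assumption 3(b). If the leverages are of order $k/n$, it permits $k=O(n^{1-1/s-\epsilon})$.

Let $G(\theta)$ be defined as $\hat G(\theta)$, but with the Taylor expansions centered at $\mu_i$. The two coincide under Assumption 3(a). Put
$$\Omega_n=\frac1n\mathbb V_z[G(\theta_0)]+\frac1n\sum_i\bar m_i\bar m_i',\qquad \Lambda_n=\frac1n\sum_i\mathbb E[\bar m_i]\,\mathbb E[\bar m_i]',\qquad g_n(\theta)=\frac1n\sum_i\mathbb E[m(w_i,\mu_i,\theta)].$$

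**Assumption 4.** (i) $\Omega_n\xrightarrow{p}\Omega$, a nonrandom positive definite matrix, and $\Lambda_n\to\Lambda$.

(ii) $\liminf_n\inf_{\|\theta-\theta_0\|\ge\eta}\|g_n(\theta)\|>0$ for every $\eta>0$, and $\partial g_n(\theta_0)/\partial\theta'\to\Gamma$, an invertible matrix.

Part (i) does not conceal a restriction on $k$. Lemma B.2 shows that $\Omega_n=O_p(1)$ whenever $\max_i\mathbb E_z[r_i^2+F_i^2]=O_p(1)$. With fixed covariates this bound is automatic, so along subsequences part (i) only rules out a degenerate variance.

### 3.2 Asymptotic validity

**Theorem 3.1.** *If Assumptions 1, 2, 3 and 4(i) hold, then*
$$n^{-1/2}\hat G(\theta_0)\xrightarrow{d}N(0,\Omega-\Lambda),\qquad n^{-1}\hat V(\theta_0)\xrightarrow{p}\Omega.$$
*If Assumption 4(ii) also holds, then*
$$\sqrt n(\hat\theta-\theta_0)\xrightarrow{d}N\big(0,\Gamma^{-1}(\Omega-\Lambda)\Gamma^{-1\prime}\big),\qquad\hat\Gamma\xrightarrow{p}\Gamma,\qquad n^{-1}\hat V(\hat\theta)\xrightarrow{p}\Omega.$$

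We have $\Lambda=0$ when the observations are identically distributed, and also when the moment condition holds given $z_i$. In both cases the usual Wald intervals have exact asymptotic coverage. If the moment condition holds only on average over heterogeneous observations, they are conservative.

*Remark 2.* When $k$ is proportional to $n$, the fitted values are inconsistent and the terms of $\hat G$ that are nonlinear in the errors can contribute to its limiting variance. The estimator $\hat V$ captures all of them, so the user need not decide which asymptotic regime applies.

### 3.3 Sharpness

Both parts of Assumption 3 are tight in the simplest examiner design. Suppose there are $k\to\infty$ groups of size $T=n/k$, the covariates are fixed group dummies, and $r_i$ is binary with mean $\beta_j\in[1/4,3/4]$ in group $j$. Let $m=f(\mu)-\theta$, so that $\theta_0=k^{-1}\sum_jf(\beta_j)$. This design satisfies Assumption 1 when $T\ge2d+2$.

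**Theorem 3.2.** *(a) Let $T$ be fixed. If $f$ is continuous and is not a polynomial of degree at most $T$ on $[1/4,3/4]$, then no estimator of $\theta_0$ is consistent uniformly in $\beta$.*

*(b) Let $f(\mu)=(\mu-1/2)_+^s$, which satisfies Assumption 2. For every $\epsilon>0$ and every estimator $\tilde\theta$,*
$$\liminf_{n\to\infty}\ \sup_\beta\ \mathbb P\big(|\tilde\theta-\theta_0|>n^{-\epsilon}(k/n)^{s/2}\big)\ge1/2.$$

By part (a), the average of a nonpolynomial function cannot be estimated consistently at any fixed ratio $k/n=1/T$, however small. By part (b), root-$n$ estimation is impossible once $k\ge n^{1-1/s+\epsilon}$. The exponent allowed by Theorem 3.1 is therefore the best possible.

## 4 If the second step has many controls

Examiners are typically assigned at random only within cells, such as court by year. The cell effects then enter the second step, and $\theta$ is no longer its only parameter. Take the covariates to be fixed and suppose that
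$$\mathbb E[y_i]=\pi_i(\mu_i)'\theta_0+x_i'\gamma,\qquad\pi_i(\mu)=\sum_{a=0}^D\pi_{ai}\mu^a,$$
where the vectors $\pi_{ai}$ are known, nonrandom and bounded. The dimension of $x_i$ may be proportional to $n$. When $r_i$ is a treatment indicator, this is the polynomial marginal treatment effect model, and the marginal effect is the derivative of $\pi_i(\mu)'\theta_0$ in $\mu$.

### 4.1 Moment and variance estimators

Let $Q$ be the residual projection for the controls $x_i$, and let $u_{bl}(\theta)$ be the coefficient on $\mu^b$ in $y_l-\pi_l(\mu)'\theta$. Define
$$\hat G(\theta)=\sum_{i,l}\sum_{a,b}Q_{il}\,\pi_{ai}\,u_{bl}(\theta)\,L_{\{l\}}[i^{(a)},l^{(b)}].$$
By (2), its mean is $H(\theta_0-\theta)$, where $H=\sum_{i,l}Q_{il}\pi_i(\mu_i)\pi_l(\mu_l)'$. The moment is affine in $\theta$. Let $-\hat H$ be its slope and $\hat\theta$ its root.

For the variance, we also leave one observation out of the projection on the controls. Put $Q^{-l}_{jp}=Q_{jp}-Q_{jl}Q_{lp}/Q_{ll}$ and
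$$\hat V=\hat G\hat G'-\sum_{i,j}\sum_{l\ne p}\sum_{a,b,\tilde a,\tilde b}Q_{il}\,Q^{-l}_{jp}\,\pi_{ai}\pi_{\tilde aj}'\,u_{bl}\,u_{\tilde bp}\;L_{\{l,p\}}[i^{(a)},l^{(b)},j^{(\tilde a)},p^{(\tilde b)}].$$
We have $Q^{-l}_{jl}=0$ and $\sum_pQ^{-l}_{jp}x_p=0$. The subtracted term therefore has mean zero at $\theta_0$, and $\hat V(\theta_0)$ is unbiased for $\mathbb V[\hat G(\theta_0)]$.

### 4.2 Asymptotic validity

**Assumption 5.** Assumption 1 holds with $d=2D$. Each moment of $r_i$ and $y_i$ is uniformly bounded. Moreover, $\min_lQ_{ll}\ge c$, $\max_l\sum_p|Q_{lp}|=O(1)$, and $\mathbb V[\hat G(\theta_0)]\succeq cnI$.

The conditions on $Q$ hold for any number of cell effects if every cell has at least two members. The examiners need not be nested in the cells.

**Theorem 4.1.** *If Assumption 5 holds, then*
$$\hat G(\theta_0)'\hat V(\theta_0)^{-1}\hat G(\theta_0)\xrightarrow{d}\chi^2_{\dim\theta}.$$
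*If also $H\succeq cnI$, then $\hat\theta-\theta_0=O_p(n^{-1/2})$ and*
$$(\hat\theta-\theta_0)'\hat H'\hat V(\hat\theta)^{-1}\hat H(\hat\theta-\theta_0)\xrightarrow{d}\chi^2_{\dim\theta}.$$

## 5 Concluding remarks

The number of covariates that a linear first step can support depends on the form of the second step. Polynomial second steps allow a number proportional to the sample size, while those with smoothness $s$ allow any power of $n$ below $1-1/s$. Successive leave-out reaches both limits with one estimator and one standard error.

Some questions remain. The results do not decide what happens within a factor $n^{o(1)}$ of $k=n^{1-1/s}$. Unlike Cattaneo, Jansson, and Ma (2019), we take the first step to be exactly linear and assume moments of all orders. We have not studied finite-sample performance, and large designs without block structure will need a faster algorithm.

## Appendix A  Leave-out inference

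Throughout the Appendix we work on $\mathcal Z_n$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, $\|\cdot\|_F$ is the Frobenius norm, and $e_j$ is the $j$-th unit vector. Constants $C$ do not depend on $n$.

### A.1 Graph sums

Consider a finite graph, with loops and parallel edges allowed, in which each edge $e$ is oriented and carries a complex $n\times n$ matrix $A_e$. Assign an index in $\{1,\dots,n\}$ to each vertex, and multiply the matrix entries selected by the end points of the edges. The *full sum* adds this product over all assignments. A *rooted sum* holds the index of one vertex fixed.

A *weight* $x$ at a vertex is a loop carrying $\operatorname{diag}(x)$, whose norm is $\|x\|_\infty$. A *bridge* of a connected graph is an edge whose removal disconnects it. We call a graph *bridgeless* if it is connected and has no bridge.

The following bounds are due in essence to Mingo and Speicher (2012). We include a proof of the form needed here.

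**Lemma A.1.** *(i) Every rooted sum of a bridgeless graph is at most $\prod_e\|A_e\|$ in modulus.*

*(ii) Suppose a connected graph has two weights $x,y$ whose vertices are separated by every bridge. Then its full sum is at most $\|x\|\|y\|$ times the product of the norms of the remaining edges.*

*(iii) For any edge $e$ of a bridgeless graph, the full sum is at most $\sqrt n\|A_e\|_F\prod_{f\ne e}\|A_f\|$.*

*Proof.* (i) A bridgeless graph can be grown from any of its vertices by adding ears. An ear is a path whose interior vertices are new and whose end points, possibly equal, are old. Splitting a vertex into two copies joined by an edge carrying $I$ does not change the sum.

Start with two such copies of the root, placed first and last. We keep the vertices ordered so that each one except the first has an earlier neighbor and each one except the last has a later neighbor. For an ear with distinct end points, insert its interior vertices between them in path order. For an ear with equal end points, first split that vertex into consecutive copies. Give its edges from earlier vertices to the first copy and its other edges to the second, and run the ear between the copies.

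Now pass through the vertices in order, keeping one tensor factor $\mathbb C^n$ for each edge that has been started but not finished. An interior vertex with $p\ge1$ edges to earlier vertices and $q\ge1$ edges to later ones acts as $\sum_je_j^{\otimes q}(e_j^{\otimes p})'$, which has norm one. The first and last vertices have a fixed index and act as unit vectors. Each edge acts as $A_e$ or $A_e'$. Submultiplicativity of the norm proves (i).

(ii) Replace the two weights by edges carrying $e_1x'$ and $e_1y'$ from a new vertex held at index 1. The new graph is bridgeless, so (i) applies.

(iii) Write $A_e=\sum_\nu\sigma_\nu x_\nu y_\nu'$ with unit vectors and $\sum_\nu\sigma_\nu\le\sqrt n\|A_e\|_F$. For each $\nu$, subdivide $e$ by a new vertex held at index 1, with the two halves carrying $x_\nu e_1'$ and $e_1y_\nu'$. Then apply (i). ∎

### A.2 Leave-out algebra

For real $\lambda$, let $E_\lambda$ have entries $\exp(\mathrm i\lambda M_{jl})-1$. Since $\sum_lM_{jl}^2\le1$,
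$$E_\lambda-\mathrm i\lambda M\ \text{ has absolute row and column sums at most }\lambda^2/2.\tag{4}$$
In particular, $\|E_\lambda\|\le|\lambda|+\lambda^2/2$.

Let $\xi_j$ be a vector of fixed dimension that is a function of observation $j$ and has first entry $r_j$. A *diagram* is a graph whose edges carry $I$, $P$, $M$ or some $E_\lambda$. Its weights are among $\hat\mu$, $\hat\varepsilon$, the vectors $(\exp(\mathrm i\lambda M_{jj}))_j$, and the vectors formed by one coordinate of the $\xi_j$.

A *mixture* is a finite linear combination of diagram sums, each integrated over its frequencies $\lambda$ against a Schwartz function. The graphs, coefficients and Schwartz functions do not depend on $n$. Every bound below is polynomial in the frequencies, so it passes from diagrams to mixtures by Minkowski's inequality.

Define $K^{ab}_{il}=U_i^aU_l^b-\mathbf 1\{i\ne l\}U_{il}^{ab}$, so that
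$$\hat V=\sum_{a,b}\sum_{i,l}\hat u_{ai}K^{ab}_{il}\hat u_{bl}'.\tag{5}$$

**Lemma A.2.** *Under Assumption 1(i), the following hold for $a,b\le d$ and all $r\in\mathbb R^n$.*

*(i) $U_i^a$ is a mixture of sums of bridgeless diagrams rooted at $i$.*

*(ii) $K_{il}^{ab}$ is a mixture of sums of connected diagrams with two roots held at $i$ and $l$. Each diagram has at most two bridges, and every bridge separates the roots.*

*(iii) $U_i^b=\sum_{a\le b}\binom ba\hat\mu_i^{\,b-a}N_i^a$, where $|N_i^a|\le C(\|r\|_\infty+\|\hat\varepsilon\|_\infty)^aP_{ii}^{a/2}$.*

*Proof.* **Expansion of an inverse.** Fix a smooth, compactly supported real function $\psi$ with $\psi(x)=1/x$ on $[c,1]$. For real symmetric $X$, the matrix function $\psi(X)$ preserves block diagonal structure. It is smooth in the entries of $X$, as is seen by writing it as a Fourier integral of $\exp(\mathrm i\lambda X)$.

For a set $\mathsf E$ of unordered off-diagonal positions, let $X^{\mathsf E}$ retain the diagonal of $X$ and its entries in $\mathsf E$. Möbius inversion gives
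$$\psi(X)_{pq}=\sum_{\mathsf E}\psi^{\mathsf E}_{pq}(X),\qquad\psi^{\mathsf E}_{pq}(X)=\sum_{\mathsf E'\subseteq\mathsf E}(-1)^{|\mathsf E\setminus\mathsf E'|}\,\psi(X^{\mathsf E'})_{pq}.$$
View $\mathsf E$ as a graph whose vertices are $p$, $q$ and the end points of its edges. If $q$ is not in the component of $p$, every summand vanishes. If some edge lies outside that component, the summands cancel in pairs. Hence only connected graphs contribute.

For such a graph, $\psi^{\mathsf E}_{pq}$ depends only on the entries $x_e$ on its edges and the diagonal entries $x_v$ at its vertices. It is the same function whatever other rows and columns $X$ has. It vanishes whenever one $x_e$ is zero.

Multiply this function by a smooth cutoff equal to one when all arguments lie in $[-1,1]$, and apply Fourier inversion. For each edge, subtracting the value at $x_e=0$ leaves the function unchanged. For arguments in $[-1,1]$ we thus have
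$$\psi^{\mathsf E}_{pq}(X)=\int\phi(\lambda)\prod_e\big(e^{\mathrm i\lambda_ex_e}-1\big)\prod_ve^{\mathrm i\lambda_vx_v}\,d\lambda\tag{6}$$
with a Schwartz function $\phi$.

**Expansion of the estimator.** Introduce a *root* vertex for each index held fixed in Definition 1, and a *leg* vertex $t$ for each summation index $j_t$. Leg $t$ predicts the mean at some root $\rho(t)$, its target. Let $J_t$ consist of the initially left-out roots and the legs before $t$, and let $X_t=(M_{j_pj_q})_{p,q\in J_t}$. Consider the unrestricted sum
$$\sum_{j_1,j_2,\dots}\ \prod_t\Big[P_{j_{\rho(t)}j_t}-\sum_{p,q\in J_t}P_{j_{\rho(t)}j_p}\,\psi(X_t)_{pq}\,M_{j_qj_t}\Big]r_{j_t}.\tag{7}$$
While the indices in $J_t$ are distinct, the bracket equals the weight in (1). At the first repeated index it is zero. Hence (7) equals the statistic in Definition 1 whenever the left-out roots have distinct indices. It is also defined when they do not.

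Multiply out the brackets and insert (6). In each term, leg $t$ contributes a connected subgraph, which we call its *piece*. The piece has one of two forms:

- a single $P$-edge from $\rho(t)$ to $t$; or
- a $P$-edge from $\rho(t)$ to $p$, a connected graph containing $p$ and $q$ with vertices in $J_t$, and an $M$-edge from $q$ to $t$.

If leg $t$ belongs to no other piece, sum over $j_t$. This removes $t$ and leaves a weight $\hat\mu$ at $\rho(t)$ or a weight $\hat\varepsilon$ at $q$. The resulting diagram has the following property.

(∗) *The pieces are connected and edge-disjoint, each contains a root, and each remaining leg lies in at least two pieces.*

By (∗), each side of a bridge contains a root. Otherwise two pieces would have to cross the bridge. With a single root there can be no bridge, which proves (i).

**Two roots.** Let $\tilde U_{il}^{ab}$ denote (7) for $U_{il}^{ab}$, now including $i=l$. A term is disconnected exactly when every piece uses only its own target and legs with that target. Since $\psi^{\mathsf E}_{pq}$ does not depend on the other rows and columns, the disconnected terms add up to $U_i^aU_l^b$. Now
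$$K_{il}^{ab}=\big(U_i^aU_l^b-\tilde U_{il}^{ab}\big)+I_{il}\,\tilde U_{il}^{ab}.$$
The first part contains only connected terms, whose bridges separate the roots by (∗). In the second part an identity edge joins the roots, and it is the only possible bridge.

Suppose a term in the first part had three bridges $f_1,f_2,f_3$, in this order between the roots. The end points of $f_2$ are then legs. Any piece containing either of them must use $f_1$ or $f_3$ to reach a root, so there are at most two such pieces. By (∗), there are exactly two and each contains both end points. Both pieces must then use $f_2$, a contradiction. This proves (ii).

**Centering.** In the expansion of $U_i^b$, call a leg *idle* if its piece is a single $P$-edge and it lies in no other piece. An idle leg contributes the factor $\hat\mu_i$. Let $N_i^a$ be the sum of the terms of $U_i^a$ without idle legs. Choosing the idle legs, deleting them and renumbering the others gives the binomial formula.

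In a term of $N_i^a$, each of the $a$ pieces retains a $P$-edge at the root. Since the root is held at $i$, this edge may be replaced by $e_ie_i'P$, whose norm is $P_{ii}^{1/2}$. Each leg supplies one weight $r$ or $\hat\varepsilon$. Lemma A.1(i) now proves (iii). ∎

## Appendix B  Asymptotic validity and its limits

### B.1 Asymptotic validity

Write $X\prec a_n$ if $\mathbb E[|X|^q\mathbf 1_{\mathcal Z_n}]^{1/q}=O(n^\epsilon a_n)$ for all $q\ge1$ and $\epsilon>0$. Such bounds can be multiplied and are preserved by $\mathbb E_z$. If they hold uniformly over $n$ variables, they hold for the maximum. We may assume $\delta\le1/4$.

In the next two lemmas, Assumption 1 holds and each moment of $\xi_j$ is uniformly bounded. The Marcinkiewicz–Zygmund inequality, applied given the covariates, yields
$$\max_i|\hat\mu_i-\mu_i|/P_{ii}^{1/2}\prec1,\tag{8}$$
with $0/0=0$. Hence every weight in a diagram has maximum norm $\prec1$.

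**Lemma B.1.** *Let $h\in\mathbb C^n$ collect the rooted sums of a bridgeless diagram. Then $\|Ah\|_\infty\prec n^{1/2-\delta}$ for $A\in\{I,P,M,E_\lambda\}$.*

*Proof.* Lemma A.1(i) gives $\|h\|_\infty\prec1$. By (4) and $M=I-P$, it suffices to treat $A=P$.

Fix $j$. Form $h^{(j)}$ by replacing $\xi_j$ by zero and $M$ by
$$M^{(j)}=M-Me_je_j'M/M_{jj}$$
throughout the diagram, including in $P=I-M$, $\hat\varepsilon$ and $\hat\mu$. The matrix $M^{(j)}$ is the residual projection of the sample without $j$, bordered by zeros. Thus $h^{(j)}$ is a function of the other observations.

We have $\|M-M^{(j)}\|_F=1$ and $\|(M-M^{(j)})r\|\le|\hat\varepsilon_j|/\sqrt c$. So every edge and weight changes by $\prec1$ in Frobenius norm, and $\|h^{(j)}\|_\infty\prec1$. Applying Assumption 1(ii) to the real and imaginary parts of $h^{(j)}/\|h^{(j)}\|_\infty$ gives $(Ph^{(j)})_j\prec n^{1/2-\delta}$.

Next replace the edges and weights one at a time. The $\ell_1$ norm of each resulting difference is a full sum with an extra weight of modulus one at the root. Lemma A.1(iii) therefore gives $\|h-h^{(j)}\|_1\prec\sqrt n$. Since also $\|h-h^{(j)}\|_\infty\prec1$, we get $\|h-h^{(j)}\|\prec n^{1/4}$. Hence $(Ph)_j\prec n^{1/2-\delta}$, uniformly in $j$. ∎

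Call a polynomial *multi-affine* if it is affine in each $\xi_j$.

**Lemma B.2.** *Let $G$ and $\tilde G$ be real, multi-affine mixtures of full sums of bridgeless diagrams.*

*(i) $\mathbb V_z[G]\le Cn\,(1+\max_j\mathbb E_z\|\xi_j\|^2)^C$.*

*(ii) With $W=n^{-1/2}(G-\mathbb E_zG)$ and $\sigma^2=\mathbb V_z[W]$, we have $\mathbb E_z[e^{\mathrm i\tau W}]-e^{-\sigma^2\tau^2/2}\xrightarrow{p}0$ for each $\tau$.*

*(iii) Suppose $R$ is multi-affine and $V=G\tilde G-R$ is a mixture of full sums of connected diagrams with at most two bridges. Then $\mathbb V_z[V]\prec n^{2-2\delta}$.*

*Proof.* Let $\bar\xi_j=\mathbb E_z\xi_j$, $\eta_j=\xi_j-\bar\xi_j$ and $\Sigma_j=\mathbb V_z[\xi_j]$. Derivatives are taken in $\xi$ with the covariates fixed, and $\nabla_j$ is the derivative in $\xi_j$.

**Derivatives.** Differentiating a diagram in direction $x$ replaces one weight by the image under $I$, $P$ or $M$ of a subvector of $x$. The new weight has Euclidean norm at most $\|x\|$. Since $P\mu=\mu$, all weights are $\prec1$ uniformly on the segment $\{\bar\xi+t\eta:0\le t\le1\}$.

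Apply Lemma A.1(ii) with two differentiated weights, or with one differentiated weight and a vector of ones. Uniformly on the segment, this gives
$$\|\nabla^2G\|\prec1,\qquad\|\nabla G\|\prec\sqrt n.\tag{9}$$
At the observed data, the subvectors of $\nabla G$ are mixtures of vectors $Ah$ as in Lemma B.1. Hence
$$\|\nabla G(\xi)\|_\infty\prec n^{1/2-\delta}.\tag{10}$$

We will also use the Efron–Stein inequality in the following form. Let $Y$ have degree at most two in each $\xi_l$. Comparing $Y$ with its value at $\eta_l=0$ gives
$$\mathbb V_z[Y]\le\sum_l\mathbb E_z\Big[\big(\eta_l'\nabla_lY-\tfrac12\eta_l'(\nabla_l^2Y)\eta_l\big)^2\Big],\tag{11}$$
with the derivatives evaluated at the data.

**Variance.** Expand $G$ around $\bar\xi$. By multi-affinity, terms indexed by different sets of observations are uncorrelated, so
$$\mathbb V_z[G]\le\sum_{p\ge1}\max_j\|\Sigma_j\|^p\,\|\nabla^pG(\bar\xi)\|_F^2.$$
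The number of nonzero terms is bounded.

Fix one diagram and one choice of $p$ differentiated weights. The squared Frobenius norm of the resulting array is the full sum of the diagram and its conjugate, joined by $p$ edges of norm at most one. Any bridge separates the two copies. Placing a vector of ones in each copy, Lemma A.1(ii) bounds the sum by $n$ times the product of the edge norms. At $\bar\xi$, the weights $\hat\mu$ and $\hat\varepsilon$ equal $\mu$ and $0$. The triangle inequality proves (i).

**Normality.** The argument is in the spirit of Chatterjee (2009). Put $g_j=\nabla_jG(\xi)$ and $v_j=\int_0^1\nabla_jG(\bar\xi+t\eta)\,dt$. None of $g_j$, $v_j$ and $W_j=W-n^{-1/2}g_j'\eta_j$ depends on $\eta_j$. Since $\mathbb E_zG=G(\bar\xi)$, we have $W=n^{-1/2}\sum_jv_j'\eta_j$. For $f(x)=e^{\mathrm i\tau x}$,
$$\mathbb E_z[Wf(W)]=n^{-1/2}\sum_j\mathbb E_z\big[v_j'\eta_j\{f(W)-f(W_j)\}\big]=\mathbb E_z[Yf'(W)]+\text{error},$$
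where $Y=n^{-1}\sum_jv_j'\Sigma_jg_j$. The second equality expands $f$ around $W_j$, integrates over $\eta_j$, and then replaces $f'(W_j)$ by $f'(W)$. By (9) and (10),
$$|\text{error}|\le\tau^2n^{-3/2}\sum_j\mathbb E_z\Big[\|v_j\|\|g_j\|^2\big(\|\eta_j\|^3+\|\Sigma_j\|\|\eta_j\|\big)\Big]\prec n^{-\delta}.$$

The same calculation with $f(x)=x$ has no error and gives $\mathbb E_zY=\sigma^2$. The polynomial $Y$ has degree at most two in each $\xi_l$. By (9), $\|\nabla Y\|\prec n^{-1/2}$ and $\max_l\|\nabla_l^2Y\|\prec n^{-1}$, so (11) gives $\mathbb V_z[Y]\prec n^{-1}$.

Consequently, $\chi(\tau)=\mathbb E_ze^{\mathrm i\tau W}$ satisfies $\chi'(\tau)=-\sigma^2\tau\chi(\tau)+o_p(1)$, uniformly on compact sets. Solving this equation with $\chi(0)=1$ proves (ii).

**Concentration of $V$.** Multi-affinity gives $\nabla_l^2V=\nabla_lG\,\nabla_l\tilde G'+\nabla_l\tilde G\,\nabla_lG'$. By (9) and (10), $\sum_l\|\nabla_l^2V\|^2\prec n^{2-2\delta}$.

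Each diagram of $V$ is a chain of at most three bridgeless blocks joined by bridges. Consider a derivative in a unit direction. If the differentiated weight lies in an end block, place a vector of ones in the opposite end block, or in the same block if there is only one. Lemma A.1(ii) then gives a bound $\prec\sqrt n$.

If the differentiated weight lies in a middle block, first sum out one end block together with its bridge. This leaves a weight $Ah$, whose maximum norm is $\prec n^{1/2-\delta}$ by Lemma B.1. The previous case now gives a bound $\prec n^{1-\delta}$.

These bounds are uniform in the direction, so $\|\nabla V\|\prec n^{1-\delta}$. Inequality (11) proves (iii). ∎

*Proof of Theorem 3.1.* Let $u_{ai}(\theta)$ be the coefficients of the Taylor polynomial at $\mu_i$. Define $G$ and $V$ by using $u_{ai}$ in place of $\hat u_{ai}$, and let $\xi_i$ collect $r_i$ and the $u_{ai}$. Its moments are bounded by Assumption 2. Below, $B$ denotes a random variable with $B\prec1$ that may change from line to line. Lemmas A.1 and A.2 give
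$$\max_i|U_i^a|\prec1,\qquad\|K^{ab}\|\prec1.\tag{12}$$

**Removing the estimated expansion point.** Under Assumption 3(a), $\hat u_{ai}=u_{ai}$ and there is nothing to prove. Under Assumption 3(b), let
$$\varrho_i(\mu)=m(w_i,\mu,\theta)-\sum_au_{ai}\mu^a.$$
Taylor's theorem and (8) give $\|\varrho_i^{(a)}(\hat\mu_i)\|\le BP_{ii}^{(s-a)/2}$ for $a\le d$. The polynomial with coefficients $\hat u_{ai}-u_{ai}$ is the Taylor polynomial of $\varrho_i$ at $\hat\mu_i$. Lemma A.2(iii) therefore yields
$$\|\hat G-G\|=\Big\|\sum_i\sum_{a\le d}\frac{\varrho_i^{(a)}(\hat\mu_i)}{a!}N_i^a\Big\|\le B\sum_iP_{ii}^{s/2}\prec n^{1/2-\delta}.\tag{13}$$

The same observation gives $\|\hat u_{ai}-u_{ai}\|\le BP_{ii}^{\alpha/2}$. Since $2\alpha\le s$, Jensen's inequality and Assumption 3(b) give $\sum_iP_{ii}^\alpha\le n^{1-\alpha/s}$. By (5) and (12),
$$\|\hat V-V\|\prec n^{1-\alpha/(2s)}.$$
It therefore suffices to study $G$ and $V$.

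**Limits at $\theta_0$.** Both $G$ and the term subtracted in $V$ are multi-affine, because no observation appears twice in any monomial. By Lemma A.2, Lemma B.2 applies to the entries of $V$ and to linear combinations of the entries of $G$. The argument for (3) gives $\mathbb E_zV=n\Omega_n$. Part (iii) of Lemma B.2 then shows that $V/n\xrightarrow{p}\Omega$.

Write
$$n^{-1/2}G=W+n^{-1/2}\sum_i\bar m_i,\qquad W=n^{-1/2}(G-\mathbb E_zG).$$
The $\bar m_i$ are independent with bounded moments, and $\sum_i\mathbb E\bar m_i=0$. Take any subsequence along which $n^{-1}\sum_i\mathbb V[\bar m_i]$ converges, say to $\Omega_0$. Lyapunov's theorem shows that the second term tends to $N(0,\Omega_0)$.

Also $n^{-1}\sum_i\bar m_i\bar m_i'\xrightarrow{p}\Omega_0+\Lambda$, so $\mathbb V_z[W]\xrightarrow{p}\Omega-\Omega_0-\Lambda$. Conditioning on the covariates in the characteristic function and using Lemma B.2(ii) gives the limit $N(0,\Omega-\Lambda)$. This limit does not depend on the subsequence.

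**The estimator.** The bound (13) and Lemma B.2(i) apply at every $\theta$, both to $m$ and to its $\theta$-derivative. Hence $\hat G(\theta)/n-g_n(\theta)$ and its Jacobian have second moments $O(n^{-1+\epsilon})$ on $\mathcal Z_n$, uniformly in $\theta$. By Assumption 2 and (12), they are Lipschitz in $\theta$ with constant $\prec1$.

Chebyshev's inequality on a grid with mesh $n^{-1/(2\dim\theta)}$, which has $O(\sqrt n)$ points, shows that both tend to zero uniformly. Assumption 4(ii) then gives $\hat\theta-\theta_0\xrightarrow{p}0$ and $\hat\Gamma\xrightarrow{p}\Gamma$.

With probability tending to one, $\hat\theta$ is interior and $\hat\Gamma$ is invertible, so the first-order condition gives $\hat G(\hat\theta)=0$. A mean value expansion yields
$$\sqrt n(\hat\theta-\theta_0)=-\Gamma^{-1}n^{-1/2}\hat G(\theta_0)+o_p(1).$$
Finally, (5) and (12) give $\|\hat V(\hat\theta)-\hat V(\theta_0)\|\le Bn\|\hat\theta-\theta_0\|=o_p(n)$. ∎

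### B.2 Sharpness

*Proof of Theorem 3.2.* We use moment matching, as in Lepski, Nemirovski, and Spokoiny (1999).

Let $\varphi$ be continuous on a compact interval and not a polynomial of degree at most $N$. By the Hahn–Banach and Riesz theorems, some signed measure annihilates these polynomials but not $\varphi$. Its positive and negative parts have equal mass. Normalizing them gives probability measures $\nu_0,\nu_1$ with the same first $N$ moments and with
$$\Delta=\Big|\int\varphi\,d\nu_0-\int\varphi\,d\nu_1\Big|>0.$$

(a) Take $\varphi=f$ and $N=T$, and draw the $\beta_j$ independently from $\nu_0$ or from $\nu_1$. The law of a group's outcomes depends only on the first $T$ moments of the prior, so the two laws of the data coincide. The limits in probability of $\theta_0$ differ by $\Delta$. Under at least one prior, any estimator therefore errs by more than $\Delta/3$ with probability at least $1/2-o(1)$.

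(b) Take $\varphi(t)=t_+^s$ on $[-1,1]$, $\zeta=\epsilon/(2s)$ and an integer $N\ge1/\zeta$. Put $\beta_j=1/2+\rho t_j$ with $\rho=n^{-\zeta}T^{-1/2}$, and draw the $t_j$ independently from $\nu_0$ or from $\nu_1$. For large $n$ we have $\rho\le1/4$.

Relative to the uniform law on $\{0,1\}^T$, the outcomes of one group have density
$$\int\prod_{i=1}^T\{1+2\rho t(2r_i-1)\}\,d\nu(t).$$
Products of distinct factors $2r_i-1$ are orthonormal under the uniform law. The squared $L^2$ distance between the two densities is therefore at most
$$4\sum_{l>N}\binom Tl(2\rho)^{2l}\le4\sum_{l>N}(4n^{-2\zeta})^l=O\big(n^{-2\zeta(N+1)}\big).$$
The total variation distance between the laws of all $k\le n$ groups is thus $O(n^{1-\zeta(N+1)})=o(1)$.

Meanwhile $\theta_0/\rho^s$ has limits in probability that differ by $\Delta$. As in (a), any estimator errs by more than $\Delta\rho^s/3$ with probability at least $1/2-o(1)$ under one of the priors. Since $\rho^s=n^{-\epsilon/2}(k/n)^{s/2}$, the claim follows. ∎

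## Appendix C  If the second step has many controls

*Proof of Theorem 4.1.* **The control projection.** Let $C$ bound the absolute row sums of the symmetric matrix $Q$. The matrix with entries $|Q_{il}|/C$ is doubly substochastic. It is therefore a convex combination of partial permutation matrices $\Pi$ (Mirsky, 1959).

It follows that $Q/C$ is a convex combination of entrywise products of $\Pi$ with a signed version of $\Pi$. Both factors have norm at most one. Every $Q$-edge may thus be replaced by a pair of parallel edges of norm at most one, and neither of these is a bridge.

We admit such pairs in diagrams, together with the bounded weights formed from the $\pi_{ai}$ and $1/Q_{ll}$. All bounds are uniform over the convex combination. With fixed covariates, Lemma B.1 follows directly from $\|h\|_\infty\prec1$, (4) and the bound on the absolute row sums of $P$. Lemma B.2 then holds with the same proof, where $\xi_l$ collects $r_l$ and the $u_{bl}(\theta_0)$.

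**The moment.** Expand $\hat G$ using (7). It has two roots $i,l$, joined by a pair of parallel edges. Contracting this pair does not change which other edges are bridges, and it leaves a diagram with one root and property (∗). Hence $\hat G$ is a mixture of bridgeless diagrams. It is also multi-affine, and the same is true of $\hat H$.

**The variance estimator.** Since $Q^{-l}_{jl}=0$, we may use (7) in the term subtracted in $\hat V$ and drop the restriction $l\ne p$. At most $4D+1$ observations are left out, so Assumption 5 justifies this substitution. Split
$$Q_{il}Q^{-l}_{jp}=Q_{il}Q_{jp}-Q_{il}Q_{jl}Q_{lp}/Q_{ll}.$$
In the second part, pairs of parallel edges connect all four roots, so every diagram is bridgeless.

In the first part, contracting the pairs leaves two roots, $\{i,l\}$ and $\{j,p\}$. The argument for Lemma A.2(ii) applies. The disconnected terms cancel $\hat G\hat G'$. The remaining diagrams have at most two bridges, each separating $l$ from $p$. The subtracted term is multi-affine, so Lemma B.2(iii) applies to the entries of $\hat V(\theta_0)$.

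**Conclusion.** By Lemma B.2(i) and Assumption 5, the eigenvalues of $n^{-1}\mathbb V[\hat G(\theta_0)]$ are bounded and bounded away from zero. Along any subsequence on which this matrix converges, Lemma B.2(ii) gives asymptotic normality of $n^{-1/2}\hat G(\theta_0)$. Unbiasedness and Lemma B.2(iii) give consistency of $n^{-1}\hat V(\theta_0)$. This proves the first claim.

Lemma B.2(i) also gives $\hat H=H+O_p(\sqrt n)$. If $H\succeq cnI$, then $\hat\theta-\theta_0=\hat H^{-1}\hat G(\theta_0)=O_p(n^{-1/2})$.

Finally, each entry of $\hat V$ is a sum of bilinear forms in the vectors $(u_{bl})_l$ and $(u_{\tilde bp})_p$. Their matrices have norm $\prec1$ by Lemma A.1(ii). Hence $\hat V(\hat\theta)-\hat V(\theta_0)=o_p(n)$, and the second claim follows from the first. ∎
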